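\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Secant varieties of $\PP^n\times\PP^1$]
{The higher secant varieties of $\PP^n\times\PP^1$:\\ a short self-contained proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ballico, Bernardi and Catalisano determined the defective secant varieties of the Segre-Veronese embeddings of $\PP^n\times\PP^1$. We give a short proof of their theorem, for all $n$ and all bi-degrees. It rests on Terracini's Lemma and semicontinuity, and uses none of the earlier partial classifications. The list of Grassmann $(1,s-1)$-defective Veronese varieties follows.
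\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $K$ of characteristic $0$ and an irreducible non-degenerate variety $X\subset\PP^N$. The linear spaces spanned by $s$ points of $X$ sweep out a set whose closure is the {\it secant variety} $\sigma_s(X)$. A count of parameters bounds its dimension by $\min\{N,s(\dim X+1)-1\}$, and $\sigma_s(X)$ is {\it defective} if the bound is not attained. For Veronese varieties, Alexander and Hirschowitz found all the defective cases \cite{AH95}.

Here we consider the image $X_{(n,1,a,b)}$ of $\PP^n\times\PP^1$ under the embedding given by $\mathcal O(a,b)$. Its secant varieties parameterize partially symmetric tensors of bounded border rank. Ballico, Bernardi and Catalisano classified the defective ones in \cite[Theorem 3.1]{BBC}. Our purpose is to give a simpler proof of that classification (Theorem \ref{main}).

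The first defective example, $\PP^2\times\PP^1$ in bi-degree $(3,1)$, goes back to London \cite{Lo}. The case $n=1$ is due to Catalisano, Geramita and Gimigliano \cite{CGG}, and the case $n=2$ to Baur and Draisma \cite{BD}. The case $a=1$ follows from work of Chiantini and Ciliberto \cite{ChCi}, and Abrescia settled $a=2$ and $a=3$ \cite{Abr}. The proof in \cite{BBC} starts from these five theorems and reaches the range $n\ge3$, $a\ge4$ by the differential Horace lemma of \cite{AH00}. Abo and Brambilla had treated $b\geq3$ \cite{AB}. More recently, Ballico proved a theorem on products $Y\times\PP^1$ \cite[Theorem 2]{Ba} which, combined with \cite{AH95}, covers most cases with $a\ge3$ and $b\ge2$.

The proof below assumes none of these results. It has three main steps.
\begin{itemize}
\item For $a\le2$ we put the points on the $n+1$ coordinate copies of $\PP^1$. The problem then splits into divisibility conditions in one variable, and the defective cases can be read off (Lemma \ref{low}).
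\item In place of the differential Horace lemma we rescale one coordinate $y$. This reduces the problem to polynomials of degree one in $y$, where each point can be sent to $y=0$ or to $y=\infty$ (Lemmas \ref{ends} and \ref{scale}).
\item We deduce an inductive criterion which does not involve $s$, and which allows the systems of lower degree to be defective (Lemma \ref{crit}). The induction can therefore start from $a\leq 2$ and from polynomials in one variable.
\end{itemize}
Two families with $a=3$ escape the criterion, and we treat them directly with the same rescaling.

Several ingredients are borrowed. The inductive pattern, from one lower dimension and two lower degrees, is that of Alexander and Hirschowitz. Lemma \ref{crit} is a variant of the inductive steps in \cite{Ch}, \cite[Section 6]{BO}, \cite[Theorem 1.1]{AB} and \cite[Section 2]{BBC}, where similar numerical conditions occur. Lemma \ref{ends} is an instance of the splitting method of Abo, Ottaviani and Peterson \cite{AOP}; compare also \cite[Proposition 1]{Ba}. Specialization to coordinate points is used in \cite{CGG}, and rescaling of coordinates underlies Draisma's tropical method \cite{Dr}.

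In the last section we recall the consequence for Grassmann defectivity.

\section{Preliminaries and Notation}

We write $r^+=\max\{r,0\}$. A polynomial $F$ is {\it singular} at a point $P$ if $F(P)=0$ and $\nabla F(P)=0$.

\begin{defn}
Let $M$ be a finite-dimensional space of polynomials on $\Af^m$. Let $h(M,s)$ be the dimension of the subspace of those singular at $s$ general points, and put
$$v(M,s)=\dim M-(m+1)s .$$
Clearly $h(M,s)\ge v(M,s)^+$. We call $s$ {\it exceptional} if the inequality is strict, and we call $M$ {\it regular} if no $s$ is exceptional. We set
$$\eps_0(M)=\max_s\, h(M,s),\qquad \eps_1(M)=\max_s\,\bigl(h(M,s)-v(M,s)\bigr),$$
where $s$ runs over the exceptional values. Both numbers are $0$ if $M$ is regular.
\end{defn}

\begin{nota}
Let $R_{n,a,b}$ be the space of polynomials of degree at most $a$ in $x_1,\dots,x_n$ and at most $b$ in $t$. We always put $c=b+1$, so that $\dim R_{n,a,b}=c\binom{n+a}{n}=N+1$. When convenient we homogenize with a variable $x_0$ and work on $\PP^n\times\Af^1$. The coordinate points of $\PP^n$ are $p_0,\dots,p_n$.
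\end{nota}

Terracini's Lemma \cite{Te} states that the tangent space to $\sigma_s(X)$ at a general point is spanned by the tangent spaces to $X$ at $s$ general points. Hence
\begin{equation}\label{terr}
\dim\sigma_s(X_{(n,1,a,b)})=N-h(R_{n,a,b},s),
\end{equation}
and $\sigma_s(X_{(n,1,a,b)})$ is defective exactly when $s$ is exceptional for $R_{n,a,b}$.

\begin{rem}\label{easy}
We use the following elementary facts freely.
\begin{enumerate}
\item[(i)] The rank of a matrix cannot increase under specialization. So specializing the points, or a basis of $M$, gives an upper bound for $h(M,s)$.
\item[(ii)] The elements of $M$ vanishing at $j$ general points form a space of dimension $(\dim M-j)^+$.
\item[(iii)] If $h(M,s)=v(M,s)$, the conditions are independent, so the same equality holds for fewer points. If moreover this number is $0$ or $1$, then $M$ is regular.
\item[(iv)] The polynomials of degree at most $k$ in one variable form a regular space.
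\end{enumerate}
\end{rem}

\section{Technical lemmata}

We begin with the degrees $a=1$ and $a=2$.

\begin{lem}\label{low}
Let $n,b\ge1$. The space $R_{n,1,b}$ is regular, and so is $R_{n,2,b}$ for odd $b$. The exceptional values of $R_{n,2,2d}$ are $s=(d+1)(n+1)-k$ with $1\le k\le n$, and for these
$$h=\binom{k+1}{2},\qquad h-v=\binom{n+2-k}{2}.$$
In particular $\eps_0(R_{n,2,2d})=\eps_1(R_{n,2,2d})=\binom{n+1}2$.
\end{lem}

\begin{proof}
Write $s=s_0+\dots+s_n$, where $k\ge1$ of the $s_i$ equal $d=\lfloor s/(n+1)\rfloor$ and the others equal $d+1$. Put $s_i$ points on the line $\{p_i\}\times\Af^1$, all $s$ points having different $t$-coordinates. Let $\pi_i(t)$ be the monic polynomial of degree $s_i$ that cuts out the points on the $i$-th line.

Taking partial derivatives, we see that $\sum f_i(t)x_i$ is singular at all the points if and only if each $f_i$ is divisible by $\pi_i\cdot(\pi_0\cdots\pi_n)$. Likewise $\sum_{i\le j}f_{ij}(t)x_ix_j$ is singular at all of them if and only if each $f_{ij}$ is divisible by $\pi_i\pi_j$. Therefore
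$$h(R_{n,1,b},s)\le\sum_i(c-s-s_i)^+,\qquad h(R_{n,2,b},s)\le\sum_{i\le j}(c-s_i-s_j)^+ .$$
In each sum the integers in parentheses add up to $v$. So $s$ can be exceptional only if one of them is positive and another is negative. This never happens in the first sum. In the second it happens exactly when $b=2d$ and $k\le n$. Then $\binom{k+1}2$ of the integers equal $1$, $\binom{n+2-k}2$ equal $-1$, and the rest are $0$.

It remains to show that $h\ge\binom{k+1}2$ in this case. The elements of $R_{n,1,d}$ vanishing at our points have as a basis the $k$ forms $\pi_ix_i$ with $s_i=d$. Since $k=\dim R_{n,1,d}-s$, the conditions are independent, and this basis deforms with the points. Its $\binom{k+1}2$ pairwise products are linearly independent, hence remain so for general points, and they are singular at all the points.
\end{proof}

\begin{nota}\label{nota}
Let $(x,y)$ be coordinates on $\Af^m=\Af^{m-1}\times\Af^1$, and let $H$ be the hyperplane $y=0$. For a space $M$ of polynomials on $\Af^m$ put
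$$M'=\{F: yF\in M\},\quad M''=\{F:y^2F\in M\},\quad T=M|_H,\quad T'=M'|_H .$$
Thus $\dim M=\dim T+\dim M'$ and $\dim M'=\dim T'+\dim M''$. Define integers $q,e,\alpha,\beta$ by
$$\dim T=mq+e,\quad 0\le e<m,\qquad \alpha=q-e,\qquad \beta=\dim T'-q-me .$$
\end{nota}

\begin{lem}\label{ends}
For any spaces $U,W$ of polynomials on $H$ and any $i,j\geq0$,
$$h(U+yW,i+j)\le\bigl(h(U,i)-j\bigr)^++\bigl(h(W,j)-i\bigr)^+ .$$
\end{lem}

\begin{proof}
The polynomial $f+yg$ is singular at $(P,\lambda)$ if and only if
\begin{equation}\label{lambda}
f(P)=g(P)=0,\qquad \nabla f(P)+\lambda\nabla g(P)=0 .
\end{equation}
We may specialize $\lambda$ to $\infty$, where the last equation becomes $\nabla g(P)=0$. Take $\lambda=0$ at $i$ general points of $H$ and $\lambda=\infty$ at $j$ others. The conditions on $f$ and $g$ now separate: $f$ is singular on the first set and vanishes on the second, while $g$ is singular on the second and vanishes on the first.
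\end{proof}

\begin{lem}\label{scale}
Let $A\subset\Af^m$ be a set of $u$ general points. Let $W\subset T'$ consist of the restrictions to $H$ of the elements of $M'$ singular on $A$. Then, for all $j\ge0$,
$$h(M,u+j)\le h(T+yW,j)+h(M'',u).$$
\end{lem}

\begin{proof}
Let $L\subset M$ be the subspace singular on $A$, so that $h(M,u+j)=h(L,j)$. Choose a basis $y^{k_i}G_i(x,y)$ of $L$ adapted to the filtration by powers of $y$; thus the $y^{k_i}G_i(x,0)$ are linearly independent. Let $L_\tau$ be the span of the $y^{k_i}G_i(x,\tau y)$. For $\tau\ne0$ this is $L$ in other coordinates, so $h(L,j)\le h(L_0,j)$.

Multiplication by $y$ does not affect singularity on $A$. Hence the basis elements of $L_0$ with $k_i\le1$ lie in $T+yW$, and exactly $h(M'',u)$ have $k_i\geq2$. Each of the latter contributes at most $1$ to $h(L_0,j)$.
\end{proof}

\begin{lem}\label{crit}
Notation as in \ref{nota}. Suppose that any $e$ points can be moved into $H$ by an affine transformation preserving $M'$. If
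$$T\text{ is regular},\qquad \alpha\ge\eps_0(M'),\qquad \beta\ge\eps_1(M''),$$
then $M$ is regular.
\end{lem}

\begin{proof}
Let $s=q+e+u$ with $u\ge0$, and take $A$ and $W$ as in Lemma \ref{scale}. Since $h(T,q)=e$, Lemmas \ref{ends} and \ref{scale} give
\begin{equation}\label{horace}
h(M,s)\le\bigl(h(W,e)-q\bigr)^++h(M'',u).
\end{equation}
By the first hypothesis, the elements of $M'$ singular on $A$ and at $e$ general points of $H$ form a space of dimension $h(M',u+e)$. Drop the condition on $\partial/\partial y$ at these $e$ points, and restrict the resulting space to $H$. The image has dimension $h(W,e)$ and the kernel has dimension $h(M'',u)$. So $h(W,e)+h(M'',u)\le h(M',u+e)+e$, and \eqref{horace} yields
$$h(M,s)\le\max\{h(M',u+e)-\alpha,\ h(M'',u)\}.$$
On the other hand, the definitions of $\alpha$ and $\beta$ give
$$v(M,s)=v(M',u+e)-\alpha=v(M'',u)+\beta .$$
The hypotheses on $\alpha$ and $\beta$ imply
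$$h(M',u+e)\le\max\{v(M',u+e),\alpha\},\qquad h(M'',u)\le(v(M'',u)+\beta)^+ .$$
Hence $h(M,s)=v(M,s)^+$ for all $s\ge q+e$. As $v(M,q+e)=\dim M''+\beta\ge0$, Remark \ref{easy}(iii) covers the smaller values of $s$.
\end{proof}

The first hypothesis will always hold for a simple reason. Either $e\le1$ and $M'$ is invariant under translations, or $M'=R_{n,a-1,b}$ and $y=x_n$. In the latter case $e\le n$, and any $n$ points of $\Af^n$ lie on a hyperplane.

As a first application we recover the classical result on plane curves, and London's example.

\begin{cor}\label{plane}
Let $C_k$ be the space of polynomials of degree at most $k$ on $\Af^2$, with $k\ge2$. The only exceptional cases are $(k,s)=(2,2)$ and $(4,5)$, where $h=1$ and $v=0$.
\end{cor}

\begin{proof}
The case of conics is clear. The only cubic singular at the three coordinate points is $x_0x_1x_2$, so $C_3$ is regular. By B\'ezout's theorem, a quartic singular at four general points and passing through a fifth contains the conic through the five. The residual conic passes through each of them at which the quartic is singular. Hence $h(C_4,4)=3$ and $h(C_4,5)=1$. For $k\ge5$ we have $k+1=2q+e$, so $\alpha\ge2$ and $\beta=\alpha-1\ge1$, and Lemma \ref{crit} applies by induction.
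\end{proof}

\begin{cor}\label{london}
The space $R_{3,3,1}$ is regular. The only exceptional value of $R_{2,3,1}$ is $s=5$, where $h=1$ and $v=0$.
\end{cor}

\begin{proof}
We have $R_{n,3,1}=U+tU$, where $U$ is the space of cubics on $\PP^n$. Using coordinate points we get $h(U,j)=v(U,j)$ for $j\le n+1$. Lemma \ref{ends} then gives
$$h(R_{3,3,1},4+4)=0,\qquad h(R_{2,3,1},2+2)\le4,\qquad h(R_{2,3,1},2+3)\le1,$$
while the values of $v$ are $0,4,0$. Finally, through five points of $\PP^2\times\PP^1$ there pass a divisor of type $(2,0)$ and one of type $(1,1)$. Their sum is singular at all five.
\end{proof}

\section{Segre-Veronese embeddings of $\PP^n\times\PP^1$}

We can now prove the classification. Item (3) below is item (2) for $n=1$ with the two factors exchanged; it is left implicit in \cite[Theorem 3.1]{BBC}.

\begin{thm}\label{main}
Let $n,a,b,s$ be positive integers. The variety $\sigma_s(X_{(n,1,a,b)})\subset\PP^N$ is defective if and only if one of the following holds, where $d$ denotes a positive integer:
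\begin{enumerate}
\item $n=2$, $(a,b)=(3,1)$ and $s=5$;
\item $(a,b)=(2,2d)$ and $d(n+1)+1\le s\le(d+1)(n+1)-1$;
\item $n=1$, $(a,b)=(2d,2)$ and $s=2d+1$.
\end{enumerate}
Its codimension is $\binom{(d+1)(n+1)-s+1}{2}$ in the second case, and $1$ in the other two.
\end{thm}

\begin{proof}
By \eqref{terr} we must compute $h(M,s)$ for $M=R_{n,a,b}$. Lemma \ref{low} does this for $a\le2$ and, after exchanging the factors, for $n=1$, $b\le2$. Corollary \ref{london} does it for $(n,a,b)=(2,3,1)$ and $(3,3,1)$. We exclude these cases from now on, and prove by induction on $n+a$ that $M$ is regular. Note that $\eps_0=\eps_1=1$ for the spaces in items (1) and (3).

Except in Case (c) we take $y=x_n$. Then $m=n+1$, $e\le n$, and
$$M'=R_{n,a-1,b},\quad M''=R_{n,a-2,b},\quad T=R_{n-1,a,b},\quad T'=R_{n-1,a-1,b}.$$
By induction, or by Remark \ref{easy}(iv) if $n=1$, the space $T$ is regular outside Case (c). Since $\dim T=\frac{n+a-1}{a}\dim T'$, we have
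\begin{equation}\label{ab}
\begin{aligned}
(n+1)\alpha&=c\binom{n+a-1}{a}-(n+2)e,\\
(n+1)\beta&=c\Bigl(n-\frac{n-1}{a}\Bigr)\binom{n+a-2}{a-1}-n(n+2)e .
\end{aligned}
\end{equation}
In Cases (a)--(d) we check the hypotheses of Lemma \ref{crit}.

\medskip\noindent
{\it Case} (a): $n=1$. Here $2q+e=c\ge4$, so $\alpha=\beta=q-e\ge1$. This suffices, since $\eps_0(M')$ and $\eps_1(M'')$ are at most $1$.

\medskip\noindent
{\it Case} (b): $n\ge2$, $a\ge4$ and $(n,b)\ne(2,2)$. By \eqref{ab} we have $(n+1)\alpha\ge2\binom{n+3}4-n(n+2)>0$, so $\alpha\ge1\ge\eps_0(M')$.

If $n\ge3$, then $\frac{e}{n+1}\le\frac n{n+1}\le\frac{3n+1}{12}$, and \eqref{ab} gives
$$\beta\ge(c-2)\,\frac{n(n+2)(3n+1)}{24}\ge(c-2)\binom{n+1}2\ge\eps_1(M'').$$

If $n=2$, then $3\beta\ge c(2a-1)-16$. For $c\ge4$ this gives $\beta\ge4>\eps_1(M'')$. For $c=2$ and $a\ge5$ it gives $\beta\ge1\ge\eps_1(M'')$. For $c=2$ and $a=4$ it gives $\beta\ge0=\eps_1(M'')$.

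\medskip\noindent
{\it Case} (c): $(n,b)=(2,2)$ and $a\ge4$. We use the coordinates $x_1,x_2$ and $y=t-x_1$. Then $M'=R_{2,a-1,1}$ and $M''=R_{2,a-2,0}$. The space $T$ is spanned by the $x_1^ix_2^j$ with $i+j\le a+2$ and $j\le a$. It is the system of plane curves of degree $a+2$ singular at $p_2$, so it is regular by Corollary \ref{plane}. From $\dim T=(a+1)(a+6)/2$ and $\dim T'=a(a+3)/2$ we get $e\le1$, $\alpha\ge7>\eps_0(M')$, and
$$3\beta=3\dim T'-\dim T-8e\ge a^2+a-11\ge\binom a2+3 .$$
The space $M''$ is $C_{a-2}$ regarded on $\Af^3$. By Corollary \ref{plane}, if $h(M'',j)>0$ then $3j\le\binom a2$ and $h(M'',j)-v(M'',j)\le j+1$. Hence $\eps_1(M'')\le\beta$.

\medskip\noindent
{\it Case} (d): $n\ge2$ and $a=3$, apart from the two families below. Write $cn(n+2)=6q+\rho$ with $0\le\rho\le5$. Then $e=\rho(n+1)/6$, and \eqref{ab} becomes
$$6\alpha=(n+2)(cn-\rho),\qquad 6\beta=n\bigl(c(2n+1)-\rho(n+2)\bigr).$$
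Assume that $\rho=0$ or $c\ge4$. As $\rho$ is even for even $c$, we have $\rho\le c$, so $\alpha,\beta\ge0$. The space $M''$ is regular, and so is $M'$ for even $c$. For odd $c$ we have $cn-\rho\ge3n-1$, whence $\alpha\ge\binom{n+1}2=\eps_0(M')$.

This leaves $c\le3$ with $\rho\ne0$, that is, $c=3$ with $n$ odd, and $c=2$ with $n\equiv2\pmod3$. In both families $s=\dim M/(n+2)$ is an integer, and it is enough to prove that $h(M,s)=0$.

\medskip\noindent
{\it Case} (e): $(a,b)=(3,2)$ and $n\ge3$ odd. Here $s=q+e+u$ with
$$q=(n^2+2n-1)/2,\qquad e=(n+1)/2,\qquad u=n+2-e\ge3 .$$
Thus $h(M'',u)=0$ and $\dim M'-(n+2)u-(n+1)e=q$. Inequality \eqref{horace} needs only the regularity of $T$. So it suffices to show that the following conditions on $G\in M'$ are independent for some choice of the points: $G$ is singular at $u$ points, and $G|_H$ is singular at $e$ points of $H$.

Choose homogeneous coordinates in which $H$ is $x_0=x_1$, and take the $n+1$ points $(p_i,t_i)$ with distinct $t_i$. By the proof of Lemma \ref{low}, singularity at these points imposes independent conditions, and leaves the quadratic forms in the $w_i=(t-t_i)x_i$. The map $(w_0:\dots:w_n)$ from $H$ to $\PP^n$ is birational, because $w_0/w_1$ determines $t$. So singularity of $G|_H$ at a general point of $H$ imposes $n+1$ further conditions. The points $(p_i,t_i)$ with $i\ge2$ lie on $H$. Dropping the derivative transverse to $H$ at $e-1$ of them gives the required configuration.

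\medskip\noindent
{\it Case} (f): $(a,b)=(3,1)$, $n\equiv2\pmod3$ and $n\ge5$. Here
$$q=(n^2+2n-2)/3,\qquad e=2(n+1)/3,\qquad s=q+e+1 .$$
Apply Lemma \ref{scale} with $u=2$. As $h(M'',2)=0$, it suffices to show that $h(T+yW,q+e-1)=0$. Let $\Lambda\subset\Af^n$ be the line through the projections of the two points of $A$. It meets $x_n=0$ at a general point $z$. Since $h(R_{1,2,1},2)=0$, an element of $M'$ singular on $A$ vanishes on $\Lambda\times\Af^1$. So every element of $W$ vanishes on $\{z\}\times\Af^1$.

Choose in $H$, independently of $A$, a general point $P$ and general sets $S$ and $S'$ of $q$ and $e-2$ points. On pairs $(f,g)\in T\oplus T'$ impose \eqref{lambda}, with $\lambda=0$ on $S$, $\lambda=\infty$ on $S'$, and $\lambda=1$ at $P$. We show that there is no nonzero solution with $g\in W$.

In any solution $f$ is singular on $S$ and vanishes on $S'\cup\{P\}$, so it lies in a space of dimension $1$. If $g=0$, then $f$ is also singular at $P$, and $f=0$ because $h(T,q+1)=0$. The solutions with $f=0$ are given by the $g$ singular on $S'\cup\{P\}$ and vanishing on $S$. By Lemma \ref{low} we have $h(T',e-1)=q+1$, so these are the multiples of a single $g_0=\phi_0+t\psi_0$. Hence the solutions project isomorphically onto a space $V\subset T'$ of dimension at most $2$ containing $g_0$.

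We claim that the quadratic forms $\phi_0$ and $\psi_0$ are coprime. Since $n\ge5$, we have $e-1\le n-2$, so two independent linear forms $\ell_0,\ell_1$ on $\PP^{n-1}$ vanish on $S'\cup\{P\}$. The irreducible polynomial $\ell_0^2+t\ell_1^2$ is singular there. If $S$ is specialized to general points of its zero set, then $g_0$ is still unique up to a scalar, and equals this polynomial. Coprimality is an open condition, so the claim follows.

If $\phi_1+t\psi_1\in V$ is not a multiple of $g_0$, the claim gives $\phi_0\psi_1-\phi_1\psi_0\ne0$. This determinant and $\phi_0$ do not vanish at the general point $z$. Therefore no nonzero element of $V$ vanishes on $\{z\}\times\Af^1$. So $V\cap W=0$, which completes the proof.
\end{proof}

\section{Grassmann Defectivity}

We close with the consequence of the case $b=1$ drawn in \cite[Section 4]{BBC}.

\begin{defn}
Let $X\subset\PP^r$ be irreducible and non-degenerate of dimension $n$, and let $2\le s\le r$. Consider the closure, in the Grassmannian, of the set of lines contained in the span of $s$ independent points of $X$. If its dimension is less than $\min\{sn+2(s-2),\,2(r-1)\}$, then $X$ is called {\it $(1,s-1)$-defective}.
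\end{defn}

\begin{cor}
Among the Veronese varieties $\nu_a(\PP^n)$, the only $(1,s-1)$-defective case is $(n,a,s)=(2,3,5)$.
\end{cor}

\begin{proof}
By a result of Dionisi and Fontanari \cite[Proposition 1.3]{DF}, $X$ is $(1,s-1)$-defective if and only if the $s$-th secant variety of the Segre product $X\times\PP^1$ is defective. For $X=\nu_a(\PP^n)$ this product is $X_{(n,1,a,1)}$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
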